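\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Energy flux and the limits of conformal invariance in inverse turbulent cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that temperature isolines in the inverse cascade of Surface Quasi-Geostrophic (SQG) turbulence are SLE$_4$ curves, like those of the Gaussian free field. We determine how far this equivalence can go. We derive an exact law: the energy flux equals $4\pi(2-2\ln2+\ln^22)$ times an average over triangles of the triple temperature correlation multiplied by the handedness of the triangle. The joint statistics of three isolines therefore violates conformal invariance by an amount fixed by the flux, however long the inertial interval. We also prove that a scale-invariant limit with nonzero flux cannot share its complete set of zero isolines with the free field. Finally, we construct a non-Gaussian field with constant inverse flux whose isolines are exactly SLE$_4$ loops and have, pair by pair, exactly the free-field statistics. The flux law thus allows conformal invariance for one and two isolines and forbids it for three.
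\end{abstract}
\maketitle

A turbulent cascade carries a conserved quantity across a wide interval of scales. Whatever symmetry emerges in that interval has to coexist with the flux. For two-dimensional inverse cascades the candidate symmetry is conformal invariance. Bernard, Boffetta, Celani and Falkovich found numerically that zero-vorticity lines in Navier-Stokes turbulence behave as percolation hulls \cite{B06}. They then found that zero-temperature isolines in SQG turbulence are Schramm-Loewner curves SLE$_\kappa$ with $\kappa=4\pm0.2$, as in the Gaussian free field \cite{B07}. The same $\kappa$ was later measured in related models \cite{FM}. Ref.~\cite{B07} left two questions open. Does conformal invariance extend to the correlation functions of the field? How can a non-Gaussian field have the isoline statistics of a Gaussian one? For Navier-Stokes turbulence it has been argued that conformal correlation functions can sustain a flux only through infrared effects \cite{Pol,FH,Oz}, but these arguments do not address isolines. For SQG a rigorous flux law was obtained recently \cite{LLW}. It involves the velocity and the streamfunction, which depend nonlocally on the temperature and do not transform simply under conformal maps.

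In this Letter we answer both questions analytically. We express the flux through the temperature alone, in an identity valid for every homogeneous stationary state, and deduce the exact size of the violation of conformal invariance. We then show, under stated assumptions on the scaling limit, that the full ensemble of zero isolines differs from that of the free field. An explicit example shows that the flux law puts no such restriction on one or two isolines. The existence of the cascade is assumed, not proved.

The SQG temperature obeys \cite{HPGS}
\begin{equation}
\partial_tT+{\bm v}\cdot\nabla T=\varkappa\nabla^2T-T/\tau+f,
\label{sqg}
\end{equation}
with ${\bm v}=\hat{\bm z}\times\nabla\psi$ and $\psi({\bm x})=\int d{\bm y}\,|{\bm x}-{\bm y}|^{-1}T({\bm y})$. As in \cite{B07}, the domain is periodic, the white-in-time force acts at a scale $l_f$, and friction stops the cascade at $l_\tau$. We consider any homogeneous stationary state in which $T$ is smooth, with zero spatial mean and finite moments. Let $\psi_r$ be defined like $\psi$ with the kernel $(|{\bm x}-{\bm y}|^2+r^2)^{-1/2}$, which multiplies its Fourier modes by $e^{-r|{\bm k}|}$. The energy of the scales larger than $r$ is $\langle\psi_rT\rangle/2$, and advection supplies it at the rate
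\begin{equation}
\Pi(r)=\langle T\,{\bm v}\cdot\nabla\psi_r\rangle .
\label{flux}
\end{equation}
By stationarity $\Pi=\langle\psi_rT\rangle/\tau+\varkappa\langle\nabla\psi_r\cdot\nabla T\rangle-I_r$, where $I_r$ is the direct input of the force into those scales. An inverse cascade means that $\Pi(r)\approx\epsilon>0$ for $l_f\ll r\ll l_\tau$.

Write $T_i=T({\bm x}_i)$ and $C({\bm x}_1,{\bm x}_2,{\bm x}_3)=\langle T_1T_2T_3\rangle$. In the triangle ${\bm x}_1{\bm x}_2{\bm x}_3$ let $s_i$ be the side opposite to ${\bm x}_i$, and let $A$ be the area, counted positive for counterclockwise vertices. The handedness
\begin{equation}
\chi=-\,{\rm sign}\,[A(s_2-s_1)(s_3-s_1)(s_3-s_2)]
\end{equation}
equals $+1$ when the shortest, middle and longest sides follow one another clockwise. It does not depend on the labelling and is odd under reflections. With $u_r(s)=(s^2+r^2)^{-3/2}$ define, for $0\le a<r$,
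\begin{equation}
F_a=\frac A3\det\big[\,1,\;u_r(s_i),\;u_a(s_i)\,\big],
\end{equation}
where the rows are $i=1,2,3$. Our first result is the following law. \emph{For every $r>0$,}
\begin{equation}
\Pi(r)=c_0\,\overline{\chi C},\quad c_0=4\pi(2-2\ln2+\ln^22)\approx13.75 .
\label{law}
\end{equation}
\emph{The bar is the average over ${\bm x}_2,{\bm x}_3$ with the probability density $|F_0|/c_0$. Triangles with a side outside $[\delta r,r/\delta]$ have total weight $O(\delta)$.} Kraichnan's formula \cite{K67} gives the flux as a sum over Fourier triads. The point of (\ref{law}) is that in real space the weight has a definite sign once $\chi$ is factored out.

To prove (\ref{law}) we first find the sign and size of $F_a$. Order the sides as $s\equiv s_1\le s_2\le s_3\equiv L$, so that $s_2\ge L/2$ and $s_3-s_2\le s$. With $g_i=u_r(s_i)$ and $t_i=u_a(s_i)$, the determinant is
\begin{equation}
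D=(g_1-g_2)(t_2-t_3)-(g_2-g_3)(t_1-t_2).
\end{equation}
As a function of $t$, $g=(t^{-2/3}+r^2-a^2)^{-3/2}$ has the decreasing derivative $[1+(r^2-a^2)t^{2/3}]^{-5/2}$, so it is strictly concave. Hence $D<0$ for distinct sides, that is, $F_a=\chi|F_a|$. Moreover,
\[
|D|\le(g_2-g_3)t_1\lesssim Ls^{-2}(L^2+r^2)^{-5/2}.
\]
For $s>r$ we replace $g$ by $g-t$, which leaves $D$ unchanged. Since $u_r-u_a=O(r^2s^{-5})$, with derivative $O(r^2s^{-6})$, this gives $|D|\lesssim r^2s^{-4}L^{-4}$.

Now use the sides as coordinates. Integrating over rotations and the two mirror images turns $d{\bm x}_2d{\bm x}_3$ into $2\pi s_1s_2s_3\,ds_1ds_2ds_3/|A|$, so the area cancels. The side $s_2$ ranges over an interval of length at most $s$. The mass of $|F_a|$ per $ds\,dL$ is therefore bounded by a constant times
\begin{equation}
\frac{L^3}{(L^2+r^2)^{5/2}}\ \ (s<r),\qquad \frac{r^2}{s^2L^2}\ \ (s>r).
\label{bound}
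\end{equation}
This bound is integrable over $s<L$ and gives the $O(\delta)$ estimate. It is uniform in $a$, so $F_a\to F_0$ in $L^1$ as $a\to0$.

Next, compute ${\bm v}$ in (\ref{flux}) from $\psi_a$ with $a>0$. The kernel that multiplies $C$ is then $2A\,u_a(s_3)u_r(s_2)$, and its symmetrization over the three points is $F_a$. Thus the Fourier transform of $F_a$ is the symmetrization of the triad coefficient
\[
-4\pi^2\,\frac{{\bm k}_2\times{\bm k}_3}{|{\bm k}_2||{\bm k}_3|}\,e^{-a|{\bm k}_2|-r|{\bm k}_3|},\qquad {\bm k}_1+{\bm k}_2+{\bm k}_3=0 .
\]
The coefficient is bounded, so this relation persists at $a=0$. By continuity it holds for every triad of nonzero wavevectors. Summing over the triads of $T$ gives $\Pi(r)=\int F_0C\,d{\bm x}_2d{\bm x}_3$, which is (\ref{law}) with $c_0=\int|F_0|$.

It remains to evaluate $c_0$. The six orderings of the sides contribute equally. Put $s_1=pL$ and $s_2=qL$, and trade the integral over $L$ for one over $\rho=r/L$. As $\rho_0\to0$,
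\[
\int_{\rho_0}^\infty u_\rho(s)\,\frac{d\rho}{\rho}=s^{-3}\Big[\ln\frac{2s}{\rho_0}-1\Big]+o(1).
\]
Multiples of $s^{-3}$ drop out of the determinant, and we obtain
\[
c_0=4\pi\!\int_{1/2}^1\!dq\!\int_{1-q}^q\!dp\,\frac{(1-p^3)\ln q-(1-q^3)\ln p}{p^2q^2}.
\]
The inner integral equals
\begin{multline*}
\Big(\frac3{2q^2}+\frac1{1-q}-1\Big)\ln q-\Big(1+\frac1q+\frac1{q^2}\Big)\ln(1-q)\\
+\frac1{q^3}-\frac1{q^2}-\frac1q-2 .
\end{multline*}
Its integral over $q$ is $2-2\ln2+\pi^2/6-2\,{\rm Li}_2(1/2)$. Since $2\,{\rm Li}_2(1/2)=\pi^2/6-\ln^22$, this proves (\ref{law}).

We now turn to the isolines, oriented with the hot side on the left. The increment $T_i-T_0$ is the integral over $h$ of the signed number of isolines of level $h$ crossed between ${\bm x}_0$ and ${\bm x}_i$. Therefore
\begin{equation}
Q=\langle(T_1-T_0)(T_2-T_0)(T_3-T_0)\rangle
\end{equation}
is fixed by the joint statistics of three isolines. If that statistics were conformally invariant, $Q$ would not change when a M\"obius map is applied to the four points. For any four distinct points there is a M\"obius map $m$ that exchanges ${\bm x}_0\leftrightarrow{\bm x}_1$ and ${\bm x}_2\leftrightarrow{\bm x}_3$, because this permutation preserves the cross-ratio. Let $Q'$ be the value of $Q$ at the mapped points. Expanding the products gives
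\begin{equation}
Q-Q'=2C({\bm x}_1,{\bm x}_2,{\bm x}_3)-2C({\bm x}_0,{\bm x}_2,{\bm x}_3)+\dots,
\label{expand}
\end{equation}
where each omitted term involves at most two points. Choose ${\bm x}_0$ as the mirror image of ${\bm x}_1$ in the line ${\bm x}_2{\bm x}_3$, multiply by $\chi$ and average. After averaging over rotations the omitted terms depend only on distances, so they are even under reflection and drop out. The two triangles in (\ref{expand}) have equal weight and opposite handedness. Hence
\begin{equation}
\overline{\chi\,(Q-Q')}=\frac{4\,\Pi(r)}{c_0}\approx0.29\,\Pi(r).
\label{defect}
\end{equation}
\emph{The violation of conformal invariance by three isolines is exactly proportional to the flux.} Triangles with a side outside $[\delta r,r/\delta]$ contribute only $O(\delta\langle|T|^3\rangle)$ to (\ref{defect}). If $\langle|T|^3\rangle$ grows as a power of $\ln(l_\tau/l_f)$, the violation therefore comes from the inertial interval.

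The violation also survives coarse graining. Write $T(\varphi)=\int\varphi T$ for smooth, compactly supported $\varphi$ with zero integral, and $S(\varphi_1,\varphi_2,\varphi_3)=\langle T(\varphi_1)T(\varphi_2)T(\varphi_3)\rangle$. By a scaling limit of the cascade we mean a sequence of states with $l_f\to0$, $l_\tau\to\infty$ and $\Pi(r)\to\epsilon>0$, in which $S$ converges and $C$ stays uniformly bounded. The last condition is the scaling $\delta_rT\sim r^0$ of \cite{B07}, applied to the triple correlation. \emph{In no scaling limit is $S$ M\"obius invariant.}

Suppose it were. A weak limit of $C$ represents $S$, and it satisfies (\ref{law}) with $\Pi=\epsilon$ because $F_0$ is integrable. Average this limit over rotations and reflections, counting reflections with a minus sign. This preserves both (\ref{law}) and the invariance of $S$, and makes $C$ odd under every reflection. Take any four distinct points and the map $m$ above. Let $\rho_0,\rho_2$ be radial bumps of unit mass and width $\delta$ at ${\bm x}_0,{\bm x}_2$, and let $\rho_1,\rho_3$ be their images under $m$. Invariance gives
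\begin{multline*}
S(\rho_1-\rho_0,\rho_2-\rho_0,\rho_3-\rho_0)\\
=S(\rho_0-\rho_1,\rho_3-\rho_1,\rho_2-\rho_1).
\end{multline*}
The images differ from radial bumps by $O(\delta)$ in $L^1$. Every term containing at most two distinct bumps is thus $O(\delta)$, as a reflection in the line through their centers shows. Letting $\delta\to0$ in the analogue of (\ref{expand}) gives $C({\bm x}_1,{\bm x}_2,{\bm x}_3)=C({\bm x}_0,{\bm x}_2,{\bm x}_3)$ almost everywhere. Being symmetric, $C$ is constant, and being odd, it vanishes. This contradicts $\epsilon>0$ and settles the first question for the temperature. Nor can $T$ be a scalar primary field of some other dimension $\Delta$, since $C\propto(s_1s_2s_3)^{-\Delta}$ is even under reflection.

The simulations of \cite{B07} concern a single level, whereas $Q$ involves all levels. To compare one level with the free field we use three known facts.

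(i) The continuum $O(2)$ loop ensemble in the plane, nested CLE$_4$, is a M\"obius- and reflection-invariant family of disjoint simple loops. Any bounded set is surrounded by a loop and is met by only finitely many loops larger than a given diameter. The outermost loops inside a given loop, which we call its children, cover almost all of its interior \cite{SW,KW}. A single loop is distributed according to the SLE$_4$ loop measure \cite{ACSW} and has dimension $3/2$.

(ii) Give the loops $\gamma$ independent fair signs $\sigma_\gamma$ and set $\lambda=\pi/2$. Then
\begin{equation}
\Phi(\varphi)=2\lambda\sum_\gamma\sigma_\gamma\int_{{\rm int}\,\gamma}\varphi
\label{height}
\end{equation}
is the free field with covariance $-\ln|{\bm x}-{\bm y}|$, and the loops are its isolines at levels spaced by $2\lambda$. This result of Miller and Sheffield is stated for simply connected domains \cite{MWW,ASW}. It carries over to the plane because loops surrounding the support of $\varphi$ do not contribute. Once the additive constant of $\Phi$ is fixed, the isolines are determined by the field \cite{SS,ASW,WW}.

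(iii) Take a zero isoline that is hot inside, and remove from its interior the interiors of the outermost zero isolines there. The remaining hot cluster $K$ is a first passage set. Given $K$, the field inside the loop is $\nu_K-\lambda$ plus independent Dirichlet free fields in the holes. The positive measure $\nu_K$ is a constant times the limit, as $t\to0$, of $|\ln t|^{1/2}$ times the area measure on the $t$-neighborhood of $K$ \cite{ALS}. For cold clusters the signs are reversed.

Consider a scaling limit in which the isolines also converge, to ensembles $\mathcal L_h$ of oriented loops, one for each level $h$. As $T_{rms}$ diverges, the additive constant of $T$ becomes uniformly distributed on the real line. The law of the family $(\mathcal L_h)$ is then an infinite measure, and we use the same convention for $\Phi$. Let $\eta_h^\delta=\pm1$ be the hot and cold pattern of $\mathcal L_h$ after loops of diameter at most $\delta$ are erased. We make three assumptions, which spell out the picture of statistically equivalent levels proposed in \cite{B07}.

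(a) The law is invariant under translations, dilatations and shifts of $h$. It is ergodic: quantities invariant under translations and dilatations are not random.

(b) The levels are ordered as for a smooth field. For $h<h'$, each hot cluster of $\mathcal L_{h'}$ lies in a hot cluster of $\mathcal L_h$, and each cold cluster of $\mathcal L_h$ lies in a cold cluster of $\mathcal L_{h'}$.

(c) The field is recovered from its isolines as $T=\lim_{\delta\to0}\frac12\int dh\,\eta_h^\delta$, with symmetric integration limits, and its third moments are $S$.

Our second result is a rigidity statement. \emph{Under (a)--(c), $\mathcal L_0$ cannot have the law of the zero isolines of the free field.}

Suppose it does. By (a) so does every $\mathcal L_h$, and each level defines its own free field $\Phi_h$. We reconstruct $\Phi_h$ from its clusters, an idea taken from \cite{ALS2}. Start from a large loop and apply (iii) repeatedly inside all loops larger than $\delta$. This gives
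\begin{equation}
\Phi_h=\nu_h^\delta-\lambda\eta_h^\delta+R_h^\delta .
\label{rec}
\end{equation}
Here $\nu_h^\delta$ is the sum of $\nu_K$ over the hot clusters larger than $\delta$, minus the same sum over the cold ones. The remainder consists of independent Dirichlet fields in holes of diameter at most $\delta$. By the Poincar\'e inequality, its integral against any smooth $\varphi$ has conditional variance $O(\delta^2\int\varphi^2)$, so it tends to zero.

Let $h<h'$. Distinct hot clusters of $\mathcal L_{h'}$ are disjoint compact sets. If several of them lie in a cluster $K$ of $\mathcal L_h$, the neighborhood formula in (iii) shows that their measures add up to at most $\nu_K$. The same holds for cold clusters with the levels exchanged. Thus (b) gives $\nu_h^\delta\ge\nu_{h'}^\delta$, and by (\ref{rec})
\[
\mu=\Phi_h-\Phi_{h'}+2\lambda\ge0 .
\]
A nonnegative distribution is a locally finite measure.

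Scale invariance forces $\mu$ to be uniform. By the Lebesgue differentiation theorem, magnified copies of $\mu$ about almost every point converge to a constant density. By homogeneity this happens almost surely at the origin. On the other hand, magnification by the factor $e$ preserves the law. The configurations for which the mean of $\Phi_h$ on the unit circle lies in $[-n,n]$ form a set of finite measure. This set is revisited infinitely often, because under repeated magnification that mean performs a centered Gaussian random walk. The Poincar\'e recurrence theorem, applied to the first-return map for each $n$, shows that the magnified copies come back arbitrarily close to $\mu$ itself. Hence $\mu$ equals their limit and has constant density.

So $Z_h=\Phi_0-\Phi_h$ is constant in space. By (a) it is not random and is additive in $h$. It is also bounded below for $h>0$, which forces $Z_h=ch$. By (ii), $\mathcal L_h$ is then the set of zero isolines of $\Phi_0-ch$: all the levels belong to one free field. Replacing $\Phi_0$ by $-\Phi_0$ preserves the law and turns $\eta_h^\delta$ into $-\eta_{-h}^\delta$. By (c), $T$ and $-T$ have the same law, so $S=0$. This $S$ is M\"obius invariant, which was excluded above. The statement is proved.

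We now show that nothing of this kind follows from the flux law for one or two isolines. \emph{There is a homogeneous, isotropic, scale-invariant field $T$, defined up to a constant, with the following properties. Like (\ref{sqg}), it is invariant under a reflection combined with $T\to-T$. Its unoriented isolines are exactly nested CLE$_4$. Any two isolines, with their orientations and the difference of their levels, have exactly the free-field statistics. Its second and fourth moments are those of the free field, yet it satisfies (\ref{law}) with the same $\Pi>0$ at every $r$.}

We keep the loops and the formula (\ref{height}), and change only the law of the signs. Call three children of a loop a handed triple if $\chi$ takes a single nonzero value whenever one point is chosen inside each of them. Every loop has such a triple. Indeed, for fixed ${\bm x}_1,{\bm x}_2$ the handedness vanishes only on two lines and two circles. A loop of dimension $3/2$ therefore contains three points with $\chi\ne0$, and $\chi$ is constant near them. The children fill the loop without touching it, and only finitely many exceed any given size. So every neighborhood of each of the three points contains a whole child.

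In every loop select the handed triple with the largest product of areas, breaking ties at random. The maximum exists because these products are summable. Each loop has one parent, so the selected triples are disjoint. Fix $0<b\le1$. Independently for each selected triple, draw the signs with probabilities
\begin{equation}
P(\sigma_1,\sigma_2,\sigma_3)=\tfrac18\,(1+b\,\chi\,\sigma_1\sigma_2\sigma_3),
\label{signs}
\end{equation}
and give all other loops independent fair signs. This is Bernstein's classical example of variables that are independent in pairs but not jointly. Define $T$ by the sum (\ref{height}). If the loops below any cutoff are dropped, the sum is a step function whose contours are the remaining loops. The rule commutes with translations, rotations and dilatations. A reflection reverses $\chi$, and $T\to-T$ compensates for this in (\ref{signs}).

Given the loops and the selection, a product of distinct signs has zero mean unless it consists of whole selected triples. All moments of order two and four therefore equal those for independent signs. In particular, the sum converges in the fourth mean and has the free-field covariance. Two loops, together with all the loops that surround them, form two nested chains. A chain contains at most one member of a selected triple, so all the signs on two chains are independent and fair. These signs determine the orientations of the two loops and the difference of their levels. The statistics of pairs is thus that of the free field, and it is M\"obius invariant by (i).

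Only selected triples contribute to the third moment. Three points lie inside three different members of at most one such triple, because its parent must be the smallest loop surrounding all three. Let $w({\bm x}_1,{\bm x}_2,{\bm x}_3)$ be the probability that they do. Then $S$ is represented by the bounded function
\begin{equation}
C=(2\lambda)^3\,b\,\chi\,w .
\end{equation}
The function $w$ is scale invariant. It is positive on a set of positive measure, since selected triples exist and their members have positive area. The right-hand side of (\ref{law}) equals $c_0(2\lambda)^3b\,\overline w$, which is positive and independent of $r$. This completes the proof.

The example answers the second question. A field can hold its non-Gaussianity, and its whole flux, in the correlation between the signs of three neighboring loops and their handedness. The dimension, the driving function and the size distributions of single loops are all blind to this correlation. The example satisfies the flux law, but we do not claim that it solves (\ref{sqg}) or reproduces the measured probability density of increments.

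The law (\ref{law}) extends to the models with $\psi=\int d{\bm y}\,|{\bm x}-{\bm y}|^{\alpha-2}T({\bm y})$ \cite{PHS} for all $0<\alpha<2$. Define $\psi_r$ by the kernel $(s^2+r^2)^{(\alpha-2)/2}$, so that $u_r=(2-\alpha)(s^2+r^2)^{(\alpha-4)/2}$. Again $u_r$ is a strictly concave function of $u_a$. The bounds (\ref{bound}) become $s^{\alpha-1}L^3(L^2+r^2)^{(\alpha-6)/2}$ and $r^2(sL)^{\alpha-3}$, which are integrable, and the triad coefficient remains locally integrable. The same proof gives
\begin{equation}
\Pi(r)=c_\alpha r^{2\alpha-2}\,\overline{\chi C},\qquad 0<c_\alpha<\infty,
\end{equation}
and the corresponding form of (\ref{defect}). A constant flux thus implies $\overline{\chi C}\propto r^{3H}$ with $H=(2-2\alpha)/3$. The dimensional exponent used in \cite{B07,FM} is exact for this moment, and in all these models the flux is carried by the reflection-odd part of $C$.

To conclude, the equivalence between SQG isolines and free-field isolines cannot be complete in a cascade. It fails for three isolines by the amount (\ref{defect}), and under (a)--(c) it fails for the full ensemble at a single level. The flux law lets it be exact for one and two isolines, and this threshold is sharp. The prediction $\overline{\chi C}=\epsilon/c_0$ has no adjustable parameter and can be tested on stored temperature fields. Whether the dynamics makes a single isoline exactly SLE$_4$, as our example allows, remains open.

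\end{document}
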